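\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\cC{{\mathcal C}}

\title{Counting shift registers by their cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function $f$ on $n-1$ bits defines a shift register, which permutes
the $N=2^n$ binary words of length $n$. We prove an asymptotic formula
for the number of $f$ giving any prescribed list of at most $N^c$ cycle
lengths. It follows that, apart from its shortest cycles, a random
register has the cycle type of a random permutation in total variation.
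This settles the remaining parts of a 1959 conjecture of Golomb, Welch,
and Goldstein. The formula also gives the local limit law proposed by
Arratia, Canfield, and Hales.

The proof combines a bound on the self-intersections of orbits, a
determinant, and an involution that joins and splits long cycles at
prescribed lengths.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A (binary, nonsingular) feedback shift register of order $n$ is a
recursion
\begin{equation}\label{eqn:rec}
x_t=x_{t-n}+f(x_{t-n+1},\ldots,x_{t-1}),
\qquad f\colon \FF_2^{n-1}\to\FF_2 .
\end{equation}
One step of the recursion is a permutation $\pi_f$ of the $N=2^n$ words
of length $n$. Its cycle lengths are the periods of the sequences that
the register produces. They form a partition of $N$, which we call the
\emph{type} of $f$. For example, when $n=3$ the function $f=0$ has type
$(3,3,1,1)$, and $f=1$ has type $(6,2)$. Of the sixteen functions, two
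have type $(8)$, four have type $(7,1)$, and none has type $(5,3)$.
The standard account of the subject is Golomb's book \cite{golomb}.

The functions of type $(N)$ generate the De~Bruijn sequences. Flye
Sainte-Marie \cite{FSM} and De~Bruijn \cite{debruijn} found that they
make up exactly the fraction $1/N$ of all functions, which is also the
fraction of all permutations that have a single cycle. Coppersmith,
Rhoades, and VanderKam \cite{CRV} refined this count according to the
distance from a linear function. The first case of their formula was
guessed from the analogy with random permutations.

That analogy was put forward in 1959 by Golomb, Welch, and Goldstein
\cite{GWG}, \cite[Chapter VII]{golomb}, who conjectured that the cycle
structure of a random register is close to that of a uniformly random
permutation. Arratia, Canfield, and Hales \cite{ACH} proved that the
largest cycle lengths, divided by $N$, have the predicted
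Poisson--Dirichlet limit. They left open the short cycles and the number
of cycles. They also suggested that the cycle through a random state has
length $k$ with probability asymptotic to $1/N$, uniformly for
$n<k<N-n$. Stark \cite{stark} then showed that the numbers of very short
cycles are independent binomial variables. This paper counts the
registers of each individual type with at most $N^c$ cycles. These
types account for almost all registers, and the count answers the
remaining questions.

Let $M_k$ be the number of primitive binary necklaces of length $k$, so
that $M_1=2$, $M_2=1$, $M_3=2$, and $kM_k=2^k+O(2^{k/2})$. For a
partition $\lambda$ with $m_k$ parts equal to $k$, put
$$Q(\lambda):=\prod_{k\ge1}\binom{M_k}{m_k}\frac1{(2^k-1)^{m_k}}.$$
Let $P(\lambda)$ be the fraction of the $2^{N/2}$ functions $f$ that
have type $\lambda$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, as $n\to\infty$,
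$$P(\lambda)=\bigl(1+O(N^{-c})\bigr)\,Q(\lambda)$$
uniformly over all partitions $\lambda$ of $N=2^n$ with at most $N^c$
parts.
\end{theorem}

To state the consequences, choose $f$ uniformly at random. Let $K_k$ be
the number of cycles of $\pi_f$ of length $k$, and let $K=\sum_kK_k$.
Define $q_j$ by
\begin{equation}\label{eqn:q}
\sum_{j\ge0}q_jz^j=\prod_{k\ge1}\Bigl(1+\frac{z^k}{2^k-1}\Bigr)^{M_k}
=1+2z+\tfrac43z^2+\tfrac{20}{21}z^3+\cdots .
\end{equation}
We will see that $q_j=1+O((3/4)^j)$.

\begin{theorem}\label{thm:random}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] For every integer $b\ge1$, the total variation distance
between $(K_k)_{k>b}$ and the corresponding cycle counts of a uniform
permutation of $N$ objects is $O(1/b+N^{-c})$.
\item[(b)] Uniformly for $1\le k\le N$, the cycle through a uniformly
random state has length $k$ with probability
$$\bigl(1+O(N^{-c})\bigr)\cdot\frac{kM_k}{2^k}\cdot\frac{q_{N-k}}N .$$
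For $n<k<N-n$ this is $(1+O(N^{-c}))/N$.
\item[(c)] We have $\EE K=\ln N+\kappa_0+O(N^{-c})$, where
$$\kappa_0=\lim_{m\to\infty}\Bigl(\sum_{k\le m}M_k2^{-k}-\ln m\Bigr)
\approx0.125,$$
and $(K-\ln N)/\sqrt{\ln N}$ tends in distribution to a standard normal
variable.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to normalization, $Q$ is the law obtained by selecting each primitive
necklace of length $k$ independently with probability $2^{-k}$, and
conditioning the total length to be $N$. See \cite{ABT} for laws of this
kind. Part (a) with $b=n$ contains the Poisson--Dirichlet theorem of
\cite{ACH}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is also an existence theorem. For large $n$, a
partition of $N$ with at most $N^c$ parts is the type of a register if
and only if $m_k\le M_k$ for every $k$. In that case the vertices of the
De~Bruijn graph can be partitioned into cycles with the given lengths.
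\end{remark}

\begin{remark}
We do not optimize $c$, but the formula cannot hold for all partitions
with at most $N^{1/2}$ parts. Let $k=\lceil(n+1)/2\rceil$. The periodic
sequences generated by $0^{k-1}1$ and $0^k1$ share a word of length $n$,
so no register produces both. The partition with $m_k=M_k$,
$m_{k+1}=M_{k+1}$ and one further part therefore has
$P(\lambda)=0<Q(\lambda)$, and it has $O(N^{1/2}/n)$ parts.
\end{remark}

\begin{remark}
For random $f$, the permutation $\pi_f$ is one Thorp shuffle of $N$
cards \cite{thorp}. Both theorems thus describe the cycles of that
shuffle.
\end{remark}

The argument has three parts. In Section \ref{sec:clusters} we show that
orbits of total length up to $N^{2/3}$, although they meet many times,
are very unlikely to do so in large clusters. In Section \ref{sec:det}
we use this to count registers in which all cycles but one are small.
The probability that the remaining states form one cycle is a
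determinant, as in \cite[Proposition 3.1]{CRV}, and we estimate it from
its traces. In Section \ref{sec:braids} we reduce to this case by
changing three values of $f$ so that two orbits exchange their futures
with no shift in time. Changing $f$ where two orbits meet, and comparing
orbits with edited sequences of coin tosses, are ideas from \cite{ACH}.
The absence of a time shift is what gives exact control of the lengths
here. Section \ref{sec:proof} puts the parts together.

\section{Contacts and Clusters}\label{sec:clusters}

Throughout, $n$ is large, $\log$ has base $2$, and implied constants are
absolute. We fix a constant $0<\delta\le1/100$, small enough for the
proofs of Theorem \ref{thm:cluster} and Lemma \ref{lem:mu}, and put
$$R=N^{\delta/2}.$$

A \emph{state} is a word of $n$ bits and a \emph{junction} is a word of
$n-1$ bits. A \emph{step} goes from a state $av$ to a state $vb$, where
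$a$ and $b$ are bits, and it \emph{passes} the junction $v$. A walk with
$j$ steps is thus a word of $n+j$ bits. A closed walk with $j$ steps is
a sequence with period $j$, so there are $2^j$ of them. A \emph{cycle}
is a closed walk without repeated states, taken up to rotation.

Let $\Gamma$ be a set of cycles, no two of which share a state. Write
$|\Gamma|$ for their total length and $V(\Gamma)$ for the set of
junctions they pass. The steps $av\to vb$ and
$\overline av\to v\overline b$ impose the same condition $f(v)=a+b$.
Hence
\begin{equation}\label{eqn:cylinder}
\PP(\text{all members of $\Gamma$ are cycles of $\pi_f$})
=2^{-|V(\Gamma)|}.
\end{equation}
Call a primitive necklace \emph{short} if its length is at most $n/4$.

\begin{lemma}\label{lem:short}
Let $\Gamma_0$ be a set of short necklaces.
\begin{enumerate}
\item[(a)] Its members are disjoint cycles, and
$|V(\Gamma_0)|=|\Gamma_0|$.
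\item[(b)] A closed walk with at most $n/2$ steps that passes a junction
of $\Gamma_0$ runs around a member of $\Gamma_0$.
\item[(c)] If a walk passes junctions of $\Gamma_0$ at two steps at most
$n/4$ apart, then the state following the first of these steps lies on
$\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two sequences with periods $k$ and $k'$ that agree in $k+k'$ consecutive
places are equal \cite{FW}. This gives (a) and (b). In (c) the two
junctions overlap in at least $n/2$ places. The periodic sequences
extending them therefore coincide, and contain the state in question.
\end{proof}

By (a) and \eqref{eqn:cylinder}, short necklaces occur as cycles of
$\pi_f$ independently, as in \cite{stark}.

The next lemma says that a small amount of text cannot branch often.
Bounds of this kind are known in text compression, in terms of
irreducible longest common prefixes; see \cite{KK}.

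\begin{lemma}\label{lem:branch}
Given binary words of total length $S$, there are at most
$(S\log S)/(2n)$ junctions $v$ such that each of $v0$ and $v1$ occurs in
one of the words.
\end{lemma}

\begin{proof}
Concatenate the words, repeat the result periodically, and shift it
uniformly at random. This gives a stationary sequence $(\xi_i)$. The
entropy $e_i$ of $\xi_i$ given $\xi_1,\ldots,\xi_{i-1}$ is
nonincreasing in $i$, and $e_1+\cdots+e_n\le\log S$. So
$e_n\le(\log S)/n$. A bit with mean $p$ has entropy at least
$2\min(p,1-p)$. Hence each of the junctions being counted contributes at
least $2/S$ to $e_n$.
\end{proof}

We now describe the random words used in the rest of the paper. Fix a
set $\Gamma_0$ of at most $R$ short necklaces, and integers
\begin{equation}\label{eqn:range}
k_1,\ldots,k_r>n/4,\qquad r\le R,\qquad L:=k_1+\cdots+k_r\le N^{2/3}.
\end{equation}
The set $\Omega$ of \emph{positions} is the disjoint union of the
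circles $\ZZ/k_i\ZZ$. Order $\Omega$ in any way that lists the $i$th
circle in the order $0,1,\ldots,k_i-1$. The positions numbered less than
$n$ form the \emph{seam}, and the others are \emph{inner}. For
$x\in\FF_2^\Omega$ and $t\in\Omega$, the \emph{junction} and the
\emph{window} at $t$ are
$$v_t=x_{t-n+1}\cdots x_{t-1}\qquad\text{and}\qquad
W_t=\{t-n+1,\ldots,t\},$$
with indices taken around the circle of $t$. Every window has more than
$n/4$ positions.

Choose $f$ uniformly among the functions having the members of
$\Gamma_0$ as cycles. Fill the seam with independent fair bits, and fill
the inner positions by \eqref{eqn:rec}. Let $\nu$ be the law of the
resulting $x$. An inner position $t$ is \emph{forced} if
$v_t\in V(\Gamma_0)$, or if $v_t=v_s$ for an earlier inner position $s$.
The earlier bits determine whether $t$ is forced, and an unforced bit is
fair given the earlier bits. So for $Z\subseteq\Omega$ and
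$z\in\FF_2^Z$, the product of $2\cdot\mathbf 1[x_t=z_t]$ over the
unforced $t\in Z$ has mean $1$. It follows that
\begin{equation}\label{eqn:basic}
\nu\bigl(x|_Z=z,\text{ and at most $F$ positions of $Z$ are forced}\bigr)
\le2^{F-|Z|}.
\end{equation}

A window is \emph{heavy} if it has more than $\sqrt n$ forced positions,
and $x$ is \emph{light} if no window is heavy.

\begin{lemma}\label{lem:hit}
Let $U$ be a set of at most $2n$ junctions, and let $m\ge1$. The
$\nu$-probability that $x$ is light and has $m$ positions with pairwise
disjoint windows and with junctions in $U$ is at most $N^{-m/5}$.
\end{lemma}

\begin{proof}
A junction occupies $n-1$ different positions, except on circles of
length less than $n-1$. Those circles have at most $Rn$ positions in
all, and there a junction occupies more than $n/4$ positions. By
\eqref{eqn:basic} the probability is at most
\[
\Bigl(2n\cdot2^{\sqrt n}\bigl(2L/N+RnN^{-1/4}\bigr)\Bigr)^m
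\le N^{-m/5}.\qedhere
\]
\end{proof}

We treat two cases together. In the \emph{open} case $T$ is the set of
inner positions, and in the \emph{closed} case $T=\Omega$. Call $x$
\emph{simple} if the states $v_tx_t$ for $t\in T$ are distinct and do
not lie on $\Gamma_0$.

Let $x$ be simple. A \emph{contact} is either a pair of positions
$s\ne t$ of $T$ with $v_s=v_t$, or a single position $t\in T$ with
$v_t\in V(\Gamma_0)$. Only two states begin with a given junction, so no
position belongs to two contacts. In a pair contact $x_t=x_s+1$. In a
single contact $x_t$ is the complement of the bit that follows $v_t$ on
$\Gamma_0$. The forced positions are exactly the last positions of the
contacts whose positions are all inner.

The \emph{support} of a contact is the union of its one or two windows.
Link two contacts if their supports intersect. The union of the supports
in a connected component is a \emph{cluster}. A cluster is
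\emph{exceptional} if it meets the seam, or contains a single contact,
or has at least $8n$ positions. Let $Y=Y(x)$ be the union of the
exceptional clusters.

\begin{theorem}\label{thm:cluster}
In both cases, for $n/4\le s\le N^\delta$,
$$\nu\bigl(x\text{ is simple and }|Y|\ge s\bigr)\le2^{-s/20}.$$
In particular,
$\nu(x\text{ is simple and }Y\ne\emptyset)\le N^{-1/80}$.
\end{theorem}

The proof is a count of the possible contents of $Y$. To turn that count
into a probability by \eqref{eqn:basic}, we first check that few
positions are forced.

\begin{lemma}\label{lem:few}
Let $x$ be simple.
\begin{enumerate}
\item[(a)] A nonempty union $Z$ of windows contains the supports of
$O(|Z|\log|Z|/n)$ contacts.
\item[(b)] The forced positions of a heavy window lie in one cluster,
which has more than $50n$ positions and so is contained in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $Z$ into maximal arcs, each of which has more than $n/4$
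positions. Read $x$ along each arc, continuing for $n$ more bits if the
arc is a whole circle. These words have total length at most $5|Z|$, and
they contain $v_tx_t$ whenever $W_t\subseteq Z$. So Lemma
\ref{lem:branch} bounds the number of pair contacts. By Lemma
\ref{lem:short}(c), the single contacts on an arc are more than $n/4$
apart, so there are at most $8|Z|/n$ of them. This proves (a).

For (b), the windows at the positions of $W_t$ all contain $t-n+1$. The
forced positions of $W_t$ therefore belong to distinct contacts of one
cluster. By (a), a cluster with at most $50n$ positions has only
$O(\log n)$ contacts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Suppose that $x$ is simple and $|Y|\ge s$. List first the contacts whose
positions are all inner, in the order of their last positions, and then
the other contacts. Each initial segment $\cC$ of the list has its own
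clusters. Let $Y(\cC)$ be the union of the exceptional ones. Appending a
contact can only enlarge $Y(\cC)$. It adds at most $16n^2$ positions,
since each position in the new support brings in at most one cluster
that was not already exceptional. So we can choose $\cC$ such that
$Z=Y(\cC)$ has size $\sigma$, with $s\le\sigma\le2N^\delta$. From now on
clusters are those of $\cC$.

Let $t\in Z$ be forced. We claim that its contact is in $\cC$. This is
clear if $\cC$ includes the whole first group of the list. Otherwise $t$
lies in the window of an inner position of a member of $\cC$. It is then
no later than that position, and the claim follows from the order of the
list. The support of this contact lies in the cluster of $t$. Lemma
\ref{lem:few}(a) now shows that
\begin{equation}\label{eqn:forced}
Z\text{ has }O(\delta\sigma)\text{ forced positions.}
\end{equation}

Take the windows of the members of $\cC$ supported in $Z$, and merge
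windows that overlap. This divides $Z$ into at most $4\sigma/n$ arcs,
which we call \emph{blocks}. Each block lies in one cluster. A block is
\emph{free} if it misses the seam. A free block is a proper arc, and a
window in it has $n$ different positions.

A minimal cover of a block by windows covers no position three times.
We may therefore select $O(\sigma/n)$ members of $\cC$ whose supports
have union $Z$, which connect the blocks of each cluster, and which
include a single contact from each cluster of $Z$ that has one. Record
the following data, to be called the \emph{shape}:
\begin{itemize}
\item the number and the lengths of the blocks;
\item which blocks are not free, and their locations in $\Omega$;
\item for each selected contact, the block of each of its positions and
the place within that block;
\item for each selected single contact, its junction in $V(\Gamma_0)$.
\end{itemize}
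There are $O(\sigma/n)$ items, and each has $N^{O(\delta)}$ possible
values. So there are at most $2^{O(\delta\sigma)}$ shapes of size
$\sigma$.

The shape determines how the blocks form clusters. It also determines a
system of affine equations for $x|_Z$, namely the $n$ equations imposed
by each selected contact. Different clusters involve different
variables. Consider a cluster with $\sigma'$ positions and $p$ free
blocks, and let $\rho$ be the rank of its equations. Each equation
involves one or two variables, and every variable appears. Hence
$\rho\ge\sigma'/2$.

Next choose a rooted spanning tree on the blocks of the cluster, with
selected contacts as edges. For each free block other than the root, the
edge to its parent expresses $n$ of its variables in terms of variables
of the parent. These equations are independent, so $\rho\ge n(p-1)$. If
some block is not free, we take it as the root and get $\rho\ge np$. If
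all blocks are free and there is a single contact, we take its block as
the root, use its $n$ equations as well, and again get $\rho\ge np$.

The free blocks can be placed in at most $L^p\le2^{2np/3}$ ways. When
$\rho\ge np$ we have
$$L^p2^{-\rho}\le2^{-\rho/3}\le2^{-\sigma'/6}.$$
In the remaining case $\sigma'\ge8n$, because the cluster is
exceptional, and
$$L^p2^{-\rho}\le2^{2n/3-\rho/3}\le2^{2n/3-\sigma'/6}\le2^{-\sigma'/12}.$$
Multiplying over the clusters, we find that each shape allows at most
$2^{\sigma-\sigma/12}$ pairs $(Z,x|_Z)$. By \eqref{eqn:basic} and
\eqref{eqn:forced}, the probability in the theorem is at most
$\sum_{\sigma\ge s}2^{-\sigma/12+O(\delta\sigma)}$. This is at most
$2^{-s/20}$ if $\delta$ is small enough.
\end{proof}

\section{Small Cycles and a Determinant}\label{sec:det}

Keep $\Gamma_0$ and $k_1,\ldots,k_r$ as in \eqref{eqn:range}, with $r=0$
allowed. Unless stated otherwise, this section is in the closed case. A
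simple $x$ is then a list $\Gamma(x)$ of disjoint cycles of lengths
$k_1,\ldots,k_r$, disjoint from $\Gamma_0$, with a marked state on each.
For simple $x$ put
$$\mu(x)=\PP\bigl(\pi_f\text{ has the cycles }\Gamma(x)\bigm|
\pi_f\text{ has the cycles }\Gamma_0\bigr).$$
The total mass of $\mu$ is the conditional expectation of the number of
$r$-tuples of states that lie on distinct cycles of lengths
$k_1,\ldots,k_r$.

\begin{lemma}\label{lem:mu}
For $n/4\le s\le50n$ we have $\mu(|Y|\ge s)\le2^{-s/25}$. The total mass
of $\mu$ is $1+O(N^{-1/100})$.
\end{lemma}

\begin{proof}
By \eqref{eqn:cylinder}, $\mu(x)$ is $2^{-L}$ times a factor $2$ for
each contact. Similarly $\nu(x)$ is $2^{-L}$ times a factor $2$ for each
forced position. Thus
\begin{equation}\label{eqn:tilt}
\mu(x)=2^{\Delta(x)}\nu(x),
\end{equation}
where $\Delta$ counts the contacts with a position in the seam. There
are at most $Rn$ of these, and they are supported in $Y$. By Lemma
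\ref{lem:few}(a), $\Delta\le|Y|/200$ whenever $|Y|\le N^\delta$,
provided $\delta$ is small enough. Theorem \ref{thm:cluster} gives
$$\mu(|Y|\ge s)\le\sum_{\sigma\ge s}2^{\sigma/200-\sigma/20}
+2^{Rn-N^\delta/20}\le2^{-s/25}.$$
Since $\mu(x)=\nu(x)$ when $Y=\emptyset$, the total mass is at most
$1+N^{-1/100}$.

For the lower bound it suffices to show that $x$ is simple with
$\nu$-probability $1-O(N^{-1/80})$. The upper bound with $r=1$ shows
that the expected number of states on cycles of length $k$ is at most
$2$, for $n/4<k\le N^{2/3}$. At most $2N^{1/4}$ states lie on short
necklaces. So a uniform state lies on a cycle of length at most
$N^{2/3}$ with probability $O(N^{-1/3})$. The seams of the circles with
$k_i>n$ are uniform states, independent of each other and of $f$. Two of
them lie within $L$ steps of one another with probability $O(L/N)$.
Hence, except with probability $O(R^2N^{-1/3})$, $x$ is simple in the
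open sense. By the open case of Theorem \ref{thm:cluster} and Lemma
\ref{lem:few}(b), it is also light, except with further probability
$N^{-1/80}$.

Such an $x$ is simple in the closed sense unless, for some seam position
$t$, either $v_t\in V(\Gamma_0)$ or $v_t=v_s$ for some $s\ne t$. Lemma
\ref{lem:hit} bounds the probability of the first event by $RnN^{-1/5}$.
The equations $v_t=v_s$ have rank $n-1$ if $W_s$ has $n$ positions and
misses $W_t$. For each $t$ there are $O(Rn)$ other choices of $s$. For
these the rank is at least $n/8$, since more than $n/4$ variables appear
in equations with two terms. By \eqref{eqn:basic}, the second event
occurs with $x$ light with probability at most
\[
Rn\,2^{2\sqrt n}\bigl(2L/N+O(Rn)N^{-1/8}\bigr)=O(N^{-1/10}).\qedhere
\]
\end{proof}

For simple $x$ let $\Gamma=\Gamma_0\cup\Gamma(x)$, and let
$N'=N-|\Gamma_0|-L$ be the number of states not on $\Gamma$. A step
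between two of these states is a \emph{crossing} if it passes a junction
of $\Gamma$. Give weight $1$ to each crossing and weight $1/2$ to every
other step between these states. Let $A$ be the resulting $N'\times N'$
matrix. It is the conditional expectation, given that $\pi_f$ has the
cycles $\Gamma$, of the permutation matrix $\Pi$ of $\pi_f$ on the
remaining states. In particular $A$ is doubly stochastic. Let $J$ be the
matrix with all entries $1/N'$, and put
$$D(x)=\det(I-A+J).$$

The next lemma is a form of the Matrix Tree count of De~Bruijn
sequences; compare \cite[Section 3]{CRV}.

\begin{lemma}\label{lem:det}
Given that $\pi_f$ has the cycles $\Gamma$, the remaining states form a
single cycle with probability $D(x)/N'$.
\end{lemma}

\begin{proof}
If $\Pi$ has more than one cycle then $\det(I-\Pi+J)=0$. Otherwise this
determinant is the product of $1-\zeta$ over the $N'$th roots of unity
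$\zeta\ne1$, which is $N'$. Changing one value $f(v)$ with
$v\notin V(\Gamma)$ adds or subtracts a fixed matrix of rank one. So the
determinant is affine in each of these independent values, and its
expectation is $\det(I-A+J)$.
\end{proof}

\begin{proposition}\label{prop:small}
We have
$$\sum_x\mu(x)D(x)=\bigl(1+O(nN^{-1/100})\bigr)
\prod_{\gamma\in\Gamma_0}\bigl(1-2^{-|\gamma|}\bigr)^{-1}.$$
\end{proposition}

Two lemmas prepare the proof. Let $B=\lceil(\log n)^2\rceil$. Call a
simple $x$ \emph{tame} if every walk with at most $2n$ steps that avoids
the states of $\Gamma$ passes at most $B$ different junctions of
$\Gamma$.

\begin{lemma}\label{lem:tame}
The $\mu$-mass of the $x$ that are not tame is $O(N^{-2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mu} we may assume $|Y|<50n$. Then $x$ is light and
$\mu(x)\le n^{O(1)}\nu(x)$, by Lemma \ref{lem:few} and
\eqref{eqn:tilt}. There are at most $2N^3$ walks with at most $2n$
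steps. Apply Lemma \ref{lem:hit} with $m=30$ to the junctions of each
walk. After discarding mass $n^{O(1)}N^{-3}$, we may assume that no such
walk passes the junctions at $30$ positions with disjoint windows.

Fix such a walk that avoids the states of $\Gamma$. There are then at
most $29$ windows that together meet every $W_t$ for which the walk
passes $v_t$. The corresponding states $v_tx_t$ all occur in at most
$29$ words of length $3n$, and the states $v_t\overline{x_t}$ occur in
the walk. By Lemma \ref{lem:branch}, the walk passes $O(\log n)$
junctions of $\Gamma(x)$. By Lemma \ref{lem:short}(c), it passes at most
$9$ junctions of $\Gamma_0$.
\end{proof}

Call a walk \emph{crowded} if it avoids the states of $\Gamma$ and
passes some junction of $\Gamma$ twice within $\sqrt n$ steps. That
junction, as a word, has a period at most $\sqrt n$. There are at most
$2^{\sqrt n+1}$ such words. The weight of a walk is the product of the
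weights of its steps, or $0$ if it uses a state of $\Gamma$. If $x$ is
tame, then
\begin{equation}\label{eqn:weight}
\text{an uncrowded walk with $j\le2n$ steps has weight at most }
2^{-j}N^{o(1)},
\end{equation}
since a nonzero weight involves at most $B(2\sqrt n+1)=o(n)$ crossings.

\begin{lemma}\label{lem:traces}
Let $x$ be tame. Then $D(x)=O(n)$. If there is no crowded walk, then
$$\ln D(x)=\sum_{j=1}^{2n}\frac{1-\operatorname{tr}A^j}{j}+O(N^{-1/4}).$$
\end{lemma}

\begin{proof}
Let $\eta$ be the sum of the squares of the entries of $A^n-J$. Any two
states are joined by exactly one walk with $n$ steps. So $\eta+1$ is the
sum of the squared weights of these walks. The walks with no crossing
contribute at most $1$. At most $n|\Gamma|2^{n+1}\le N^{5/3+o(1)}$ walks
have a crossing. By \eqref{eqn:weight}, the uncrowded ones among them
contribute at most $N^{-1/3+o(1)}$. Thus $\eta=O(N^{-1/4})$ if there is
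no crowded walk.

To prove $D(x)=O(n)$ we may suppose $D(x)\ne0$. Then no walk has $B+1$
consecutive crossings. Indeed, two of them would pass the same junction
and so lead to the same state. This would give a cycle of at most $B$
crossings, which belongs to every $\pi_f$ with the cycles $\Gamma$,
contrary to Lemma \ref{lem:det}. So each walk with $n$ steps has weight
at most $2^{-\lfloor n/(B+1)\rfloor}$. As $A$ is doubly stochastic, the
walks that pass a given junction at a given step have total weight at
most $2$. The crowded walks therefore contribute at most
$$2n\cdot2^{\sqrt n+1}\cdot2^{-\lfloor n/(B+1)\rfloor}=o(1),$$
and $\eta=o(1)$ in this case too.

Let $\theta$ run over the eigenvalues of $A-J$. Since $(A-J)^j=A^j-J$,
Schur's inequality gives $\sum|\theta|^{2n}\le\eta$. Hence
$$|\operatorname{tr}A^j-1|=\Bigl|\sum\theta^j\Bigr|\le\eta^{j/(2n)}
\qquad(j\ge2n).$$
Expanding $\sum\ln(1-\theta)$, we obtain
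$$\ln D(x)=\sum_{j=1}^{2n}\frac{1-\operatorname{tr}A^j}{j}+O(\eta).$$
Both claims follow, the first because the traces are nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\omega_j(x)$ be the fraction of the $2^j$ closed walks with $j$
steps that pass a junction of $\Gamma(x)$. Call $x$ \emph{typical} if it
is tame, $Y=\emptyset$, no junction of $\Gamma(x)$ has a period at most
$\sqrt n$, and $\sum_{j\le2n}\omega_j\le N^{-1/10}$.

When $Y=\emptyset$, $x$ is light and $\mu(x)=\nu(x)$. By Lemma
\ref{lem:hit} with $m=1$ and Markov's inequality, the last two
conditions exclude mass at most
$2^{\sqrt n+1}N^{-1/5}+2nN^{-1/10}$ from this set. With Lemmas
\ref{lem:mu} and \ref{lem:tame}, the atypical $x$ have mass
$O(N^{-1/100})$. We have $D=O(n)$ for tame $x$ and $D\le N$ for all $x$.
So the atypical $x$ contribute $O(nN^{-1/100})$ to the sum. This is
acceptable, since the product in the proposition is at least $1$.

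Let $x$ be typical. There is no crowded walk, by the condition on
periods and Lemma \ref{lem:short}(c). For $j\le2n$, the trace of $A^j$
is the total weight of the closed walks with $j$ steps. Those that miss
$V(\Gamma)$ have weight $2^{-j}$, and those that run around a member of
$\Gamma_0$ have weight $0$. By Lemma \ref{lem:short}(b), other closed
walks can pass $V(\Gamma_0)$ only if $j>n/2$, and then at most a
fraction $j|\Gamma_0|N^{-1/2}$ of them do. By \eqref{eqn:weight},
$$1-\operatorname{tr}A^j
=2^{-j}\sum_{\substack{\gamma\in\Gamma_0\\|\gamma|\text{ divides }j}}|\gamma|
+O\bigl(N^{-1/10+o(1)}\bigr).$$
Substituting in Lemma \ref{lem:traces} gives
$$\ln D(x)=\sum_{\gamma\in\Gamma_0}\sum_{m\ge1}\frac{2^{-m|\gamma|}}m
+O(N^{-1/11}),$$
where the added terms with $m|\gamma|>2n$ total $O(RN^{-2})$. The inner
sum is $-\ln(1-2^{-|\gamma|})$. The proposition follows because the
typical $x$ have mass $1+O(N^{-1/100})$.
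\end{proof}

\section{Braids and Long Cycles}\label{sec:braids}

Put
$$h=\lfloor N^{0.595}\rfloor,\qquad H=h\lfloor N^{0.05}\rfloor,
\qquad\varepsilon=2^{-N^\delta/30}.$$
Note that $RH\le N^{2/3}$. Let $\varphi$ be a function from partitions
to $[0,1]$, and define
$$S(\ell_1,\ldots,\ell_m;\varphi)=\EE\sum_{(u_1,\ldots,u_m)}
\varphi(\text{lengths of the cycles containing no }u_i).$$
Here $f$ is uniform, and the sum is over tuples of states lying on
distinct cycles of $\pi_f$ of lengths $\ell_1,\ldots,\ell_m$. For a
uniform permutation, the analogous quantity depends on the lengths only
through their sum. For registers this remains true, with a very small
error, if the lengths exceed $H$.

\begin{theorem}\label{thm:merge}
If $\ell_1,\ldots,\ell_m>H$, then
$$\bigl|S(\ell_1,\ldots,\ell_m;\varphi)
-S(\ell_1+\cdots+\ell_m;\varphi)\bigr|\le mN^m\varepsilon.$$
\end{theorem}

The proof uses an involution on triples $(f,u,w)$, where $u$ and $w$ are
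states. Call the triple \emph{separated} if the $2H+2$ states
$\pi_f^tu$ and $\pi_f^tw$, for $0\le t\le H$, are distinct. Run the
register for $H$ steps from each of $u$ and $w$, and divide the time
into $H/h$ \emph{rounds} of $h$ steps. Within a given round, write
$a_1,\ldots,a_h$ and $b_1,\ldots,b_h$ for the bits produced, and use
indices $\le0$ for the bits before the round. Write
$a[s]=a_{s-n+1}\cdots a_{s-1}$ for the junction at $s$, and likewise for
other sequences.

A pair $(s,t)$ with $1\le s,t\le h$ is a \emph{meeting} of $(a,b)$ if
$a[s]=b[t]$ and $a_{s-n}\ne b_{t-n}$. A \emph{pattern} $g$ consists of
three pairs $(s_i,t_i)$ such that each of the lists $0,s_1,s_2,s_3,h$
and $0,t_1,t_2,t_3,h$ increases by at least $10n$ at every step, and
\begin{equation}\label{eqn:balance}
s_1-s_2+s_3=t_1-t_2+t_3 .
\end{equation}
The number of patterns has order $h^5$. A pattern is a \emph{braid} of
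$(a,b)$ if its three pairs are meetings.

Given a pattern $g$, cut the two sequences before the indices $s_i$ and
$t_i$, and exchange alternate pieces:
\begin{align*}
a'&=(a_1\cdots a_{s_1-1})(b_{t_1}\cdots b_{t_2-1})
(a_{s_2}\cdots a_{s_3-1})(b_{t_3}\cdots b_h),\\
b'&=(b_1\cdots b_{t_1-1})(a_{s_1}\cdots a_{s_2-1})
(b_{t_2}\cdots b_{t_3-1})(a_{s_3}\cdots a_h).
\end{align*}
The bits with indices $\le0$ are left alone. By \eqref{eqn:balance},
both new sequences have length $h$. The places of the cuts in $(a',b')$
form a pattern $g'$, and exchanging along $g'$ restores $(a,b)$. Also,
$g$ is a braid of $(a,b)$ if and only if $g'$ is a braid of $(a',b')$.

Suppose the triple is separated and $g$ is a braid of some round. The
three junctions $a[s_i]$ are then distinct, the two orbits pass them at
no other step up to time $H$, and $a_{s_i}\ne b_{t_i}$. Let $f'$ be $f$
with its values at these three junctions complemented. Under $f'$ the
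earlier rounds are unchanged, this round becomes $(a',b')$, and the two
sequences are interchanged in all later rounds. The same states are
visited, so $(f',u,w)$ is separated, and
\begin{equation}\label{eqn:swap}
\pi_{f'}^Hu=\pi_f^Hw,\qquad\pi_{f'}^Hw=\pi_f^Hu.
\end{equation}
Moreover $\pi_{f'}$ agrees with $\pi_f$ away from the states $\pi_f^tu$
and $\pi_f^tw$ with $0\le t<H$.

Call a round \emph{successful} if $(a,b)$ has exactly one braid and the
pair $(a',b')$ obtained from it also has exactly one braid. Replacing
$f$ by $f'$ in the first successful round is an involution on the set of
separated triples that have a successful round.

\begin{lemma}\label{lem:success}
A uniformly random triple is separated and has no successful round with
probability at most $\varepsilon$.
\end{lemma}

\begin{proof}
Use the open case of Section \ref{sec:clusters} with
$\Gamma_0=\emptyset$, $r=2$, and $k_1=k_2=n+H$, listing the positions of
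the two words alternately. The seams are $u$ and $w$, and a separated
triple gives a simple $x$. As in the sequential editing of \cite{ACH},
we generate $x$ by tossing an independent coin for every inner position,
and using the coin as the bit unless the position is forced.

Fix a round and condition on everything before it. Let $V$ be the set of
junctions passed in earlier rounds, so that $|V|\le2H$. Let
$\alpha_1,\ldots,\alpha_h$ and $\beta_1,\ldots,\beta_h$ be the coins of
the round, and set $\alpha_s=a_s$ and $\beta_s=b_s$ for $s\le0$. We will
find a condition on the coins that makes the round successful unless it
contains a heavy window.

\smallskip
\emph{Isolated patterns.}
Two junctions are \emph{close} if they differ in at most $4\sqrt n$
places. Each junction is close to $N^{o(1)}$ others. A pattern $g$ is
\emph{isolated} for $(\alpha,\beta)$ if the following two conditions
hold.
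\begin{enumerate}
\item[(i)] No junction $\alpha[s_i+j]$ or $\beta[t_i+j]$ with $|j|\le n$
is close to a member of $V$, or to the junction of $\alpha$ or $\beta$
at any other of the $2h$ positions of the round. The pairs
$\{\alpha[s_i+j],\beta[t_i+j]\}$ with $|j|<n$ are exempt from this
requirement.
\item[(ii)] There is no pattern other than $g$ in which every pair
$(s,t)$ either belongs to $g$, or has $\alpha[s]$ close to $\beta[t]$
and $|t-t_i|>n$ for $i=1,2,3$.
\end{enumerate}

We will use the following consequence three times.
\begin{quote}
$(*)$ Let $g$ be isolated for $(\alpha,\beta)$. Suppose that $g$ is a
braid of a pair of sequences whose junctions differ from the
corresponding junctions of $(\alpha,\beta)$ in at most $2\sqrt n$ places
each. Then $g$ is the only braid of that pair.
\end{quote}
To see this, note that $(s,t)$ and $(s+j,t+j)$ cannot both be meetings
when $0<j<n$. The disagreement preceding the second would fall inside
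the junction of the first. By (i), every meeting $(s,t)$ outside $g$
therefore has $|t-t_i|>n$ for all $i$. Now (ii) excludes a second braid.

\smallskip
\emph{The probability of an isolated braid.}
A given pattern $g$ is a braid of $(\alpha,\beta)$ with probability
$N^{-3}$. Condition on this event. The bits of $\beta$ in the three
intervals $[t_i-n,t_i-1]$ are then copies or complements of bits of
$\alpha$, and all other coins are independent and fair. We claim that
$g$ is isolated with probability $1-o(1)$, uniformly in $g$ and in the
earlier rounds.

Each of $\alpha$ and $\beta$, taken alone, is still a sequence of fair
coins. So each junction near $g$ in (i) is uniformly distributed. Its
sum with any other junction of the same sequence is also uniform, since
each successive coordinate involves a new coin. Now take a pair
$\alpha[s],\beta[t]$ in (i) that is not exempt. If $\beta[t]$ misses the
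three intervals, the two junctions are independent and one of them is
uniform. Otherwise $\beta[t]$ meets just one interval, say the $i$th.
The coordinates of $\alpha[s]+\beta[t]$ outside that interval involve
distinct independent coins of $\beta$. Those inside it have the form
$\alpha_p+\alpha_{p+d}+\text{constant}$, where $d=(s_i-t_i)-(s-t)$, and
$d\ne0$ because the pair is not exempt. So the sum is uniform in every
case, and (i) fails with probability at most $nHN^{-1+o(1)}=o(1)$.

For (ii), consider patterns with exactly $m$ pairs outside $g$, where
$1\le m\le3$. By \eqref{eqn:balance} there are $O(h^{2m-1})$ of them. If
these pairs satisfy $|t-t_i|>n$, their junctions $\beta[t]$ miss one
another and the three intervals. They are then independent and uniform
given $\alpha$. So (ii) fails with probability at most
$$\sum_{m=1}^3h^{2m-1}N^{-m+o(1)}=N^{-0.025+o(1)}.$$
This proves the claim.

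Call the round \emph{favorable} if $(\alpha,\beta)$ has an isolated
braid $g$ such that $g'$ is isolated for the exchanged pair
$(\alpha',\beta')$. For fixed $g$, the exchange permutes the coins and
takes the event that $g$ is a braid to the event that $g'$ is a braid.
Applying the claim to $g$ and to $g'$, we see that $g$ makes the round
favorable with probability $(1-o(1))N^{-3}$. By $(*)$ these events are
disjoint for different $g$. Hence the round is favorable with
probability at least $c_1N^{-0.025}$, for an absolute $c_1>0$, whatever
happened earlier. There are $\lfloor N^{0.05}\rfloor$ rounds. By
comparison with a binomial variable, more than $N^\delta$ of them are
favorable, except with probability $\exp(-c_2N^{0.025})$ for an absolute
$c_2>0$.

\smallskip
\emph{From the coins to the register.}
Suppose that the triple is separated, and that a favorable round
contains no heavy window. Let $g$ be the isolated braid of its coins.
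Each junction of $(a,b)$ differs from the corresponding junction of
$(\alpha,\beta)$ in at most $\sqrt n$ places. The junction at a forced
position lies in $V$ or equals the junction at another position of the
round. By (i), the positions $s_i-n$ of $a$ and $t_i-n$ of $b$ are
therefore unforced, and so
$$a_{s_i-n}=\alpha_{s_i-n}\ne\beta_{t_i-n}=b_{t_i-n}.$$
If position $s_i-j$ of $a$ or position $t_i-j$ of $b$ were forced, with
$0<j<n$, then (i) would give $a[s_i-j]=b[t_i-j]$. This contradicts the
inequality just obtained. Hence
$a[s_i]=\alpha[s_i]=\beta[t_i]=b[t_i]$, and $g$ is a braid of $(a,b)$.
By $(*)$ it is the only one.

A junction of $(a',b')$ draws on at most two pieces, so it differs from
the corresponding junction of $(\alpha',\beta')$ in at most $2\sqrt n$
places. By $(*)$ again, $g'$ is the only braid of $(a',b')$. Thus the
round is successful.

Finally, by Lemma \ref{lem:few}(b), each round that contains a heavy
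window contains a position of $Y$. A separated triple with no successful
round therefore has either at most $N^\delta$ favorable rounds or
$|Y|\ge N^\delta$. By Theorem \ref{thm:cluster}, the probability of this
is at most $\exp(-c_2N^{0.025})+2^{-N^\delta/20}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:merge}]
Let $m\ge2$, and consider two kinds of triples $(f,u,w)$. In the first
kind, $u$ and $w$ lie on different cycles, of lengths $\ell_1$ and
$\ell_2$. In the second, $u$ lies on a cycle of length $\ell_1+\ell_2$
and $w=\pi_f^{\ell_2}u$. Both kinds are separated, since
$\ell_1,\ell_2>H$. By \eqref{eqn:swap}, the involution exchanges the two
kinds wherever it is defined. It does not alter the cycles that miss $u$
and $w$.

Now choose $u_3,\ldots,u_m$ on distinct cycles among the latter, of
lengths $\ell_3,\ldots,\ell_m$, and weight each choice by $\varphi$. The
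first kind gives $S(\ell_1,\ldots,\ell_m;\varphi)$, and the second gives
$S(\ell_1+\ell_2,\ell_3,\ldots,\ell_m;\varphi)$. By Lemma
\ref{lem:success}, the triples on which the involution is undefined
contribute at most $N^m\varepsilon$ to either one. The theorem follows
by induction on $m$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:random}}
\label{sec:proof}

Call a length $k$ \emph{short} if $k\le n/4$, \emph{medium} if
$n/4<k\le H$, and \emph{long} if $k>H$. We take $c=\delta/4$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the formula for all $\lambda$ with at most $R$ parts, with
relative error $O(nN^{-1/100})$. Different cycles of length $k$ are
different primitive necklaces. So $P(\lambda)=Q(\lambda)=0$ if some
$m_k>M_k$, and we assume that this is not the case.

Let $\lambda'$ consist of the short and medium parts of $\lambda$. Their
sum is at most $RH\le N^{2/3}$. Let $k_1,\ldots,k_r$ be the medium
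parts, and let $\ell_1,\ldots,\ell_m$ be the long parts, with sum $N'$.
If $\varphi$ is the indicator function of $\lambda'$, then
\begin{equation}\label{eqn:long}
S(\ell_1,\ldots,\ell_m;\varphi)=P(\lambda)\prod_{k>H}k^{m_k}m_k!.
\end{equation}

Similarly, $S(N';\varphi)$ is $N'$ times the probability of the type
formed by $\lambda'$ and one part $N'$. To compute it, choose the set
$\Gamma_0$ of short cycles. There are
$\prod_{k\le n/4}\binom{M_k}{m_k}$ choices, and each is present with
probability $2^{-|\Gamma_0|}$. Each set of medium cycles is represented
by $\prod_{n/4<k\le H}k^{m_k}m_k!$ simple $x$. Lemma \ref{lem:det} and
Proposition \ref{prop:small} give
\begin{equation}\label{eqn:onelong}
S(N';\varphi)=\bigl(1+O(nN^{-1/100})\bigr)
\prod_{k\le n/4}\frac{\binom{M_k}{m_k}}{(2^k-1)^{m_k}}
\prod_{n/4<k\le H}\frac1{k^{m_k}m_k!}.
\end{equation}
The main term is at least $N^{-R}$. By Theorem \ref{thm:merge}, the left
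sides of \eqref{eqn:long} and \eqref{eqn:onelong} differ by at most
$RN^R\varepsilon$, which is less than $N^{-R-1}$.

It remains to compare the factors for $k>n/4$ with those of
$Q(\lambda)$. We have
\begin{equation}\label{eqn:ratio}
k^{m_k}m_k!\,\frac{\binom{M_k}{m_k}}{(2^k-1)^{m_k}}
=\prod_{i=0}^{m_k-1}\frac{k(M_k-i)}{2^k-1}.
\end{equation}
For $k>n/4$ each factor on the right is $1+O(N^{-1/8})$, and there are
at most $R$ factors in all. This completes the proof.
\end{proof}

For Theorem \ref{thm:random} we must discard the partitions with many
parts. Write $z_\lambda=\prod_kk^{m_k}m_k!$, so that a uniform
permutation has type $\lambda$ with probability $1/z_\lambda$. Since
$kM_k\le2^k-2$ for $k\ge2$, equation \eqref{eqn:ratio} shows that
\begin{equation}\label{eqn:compare}
Q(\lambda)\le2/z_\lambda,\qquad\text{and}\qquad
Q(\lambda)\le1/z_\lambda\ \text{ if }m_1=0.
\end{equation}

\begin{lemma}\label{lem:tail}
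The partitions of $N$ with more than $R$ parts have total mass at most
$2^{-R}$ under each of $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $m=\lfloor R/3\rfloor$, and let $\ell_1,\ldots,\ell_m$ be all short,
all medium, or all long. Then $S(\ell_1,\ldots,\ell_m;1)\le2N$. This
follows from Lemma \ref{lem:short}(a), from Lemma \ref{lem:mu} with
$\Gamma_0=\emptyset$, and from Theorem \ref{thm:merge}, respectively.
Divide by $\ell_1\cdots\ell_m\,m!$ and sum over the lengths. We find
that $\pi_f$ has at least $m$ cycles in one of the three classes with
probability at most $6N(1+\ln N)^m/m!\le2^{-R-1}$. The same bound holds
for a uniform permutation, where the analog of $S$ is at most $1$. Now
use \eqref{eqn:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
By Lemma \ref{lem:tail} and the proof of Theorem \ref{thm:main}, every
function $\psi$ from the partitions of $N$ to $[0,N]$ satisfies
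\begin{equation}\label{eqn:transfer}
\sum_\lambda\psi(\lambda)P(\lambda)
=\bigl(1+O(nN^{-1/100})\bigr)\sum_\lambda\psi(\lambda)Q(\lambda)
+O(N2^{-R}).
\end{equation}
So we may compute with $Q$. Put
$$\phi_k(z)=\Bigl(1+\frac{z^k}{2^k-1}\Bigr)^{M_k}e^{-z^k/k}.$$
Then $\phi_k(z)=1+O(0.95^k)$ for $|z|\le4/3$, and
$\phi_k(1)=1+O(2^{-k/2})$. The product $\Phi=\prod_k\phi_k$ and its
partial products are therefore uniformly bounded on that disk. The
necklace identity $\prod_k(1-(z/2)^k)^{-M_k}=(1-z)^{-1}$, divided by
$\prod_ke^{z^k/k}$, gives $\Phi(1)=1$ as $z\to1^-$. The series
\eqref{eqn:q} equals $\Phi(z)/(1-z)$. By Cauchy's estimate,
$q_j=1+O((3/4)^j)$. All the $q_j$ are positive.

\smallskip
(a) Write
$$E(z)=\exp\Bigl(\sum_{k\le b}\frac{z^k}k\Bigr)=\sum_jp_jz^j,\qquad
\Phi_b=\prod_{k\le b}\phi_k,\qquad\Phi_b(z)E(z)=\sum_jg_jz^j.$$
Let $\tau$ be a partition of $N-j$ into parts greater than $b$. It lists
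the cycles longer than $b$ of a uniform permutation with probability
$p_j/z_\tau$. The corresponding mass under $Q$ is
$g_jQ(\tau)\le g_j/z_\tau$. Let $d_i$ be the sum of $1/z_\tau$ over the
partitions of $i$ into parts greater than $b$. Total variation distance
is the sum of the positive parts of the differences, so by
\eqref{eqn:transfer} it is at most
\begin{equation}\label{eqn:tv}
\sum_{j=0}^Nd_{N-j}\,|g_j-p_j|+O(N^{-c}).
\end{equation}

We have $\sum_jd_{N-j}p_j=1$ and $d_0=1$. The recurrence
$id_i=\sum_{b<k\le i}d_{i-k}$ gives $d_i\le1/b$ for $i\ge1$, by
induction. From $(1-z)E'=(1-z^b)E$ we get
$j(p_{j-1}-p_j)=p_{j-b-1}$, where $p_i=0$ for $i<0$. So $p_j$ decreases
from $p_0=1$, and $p_{j-1}-p_j\le1/j$.

Write $\Phi_b(z)=\Phi_b(1)+(1-z)\Psi(z)$. Then
$\Phi_b(1)=1+O(2^{-b/2})$, and the $i$th coefficient of $\Psi$ is
$O((3/4)^i)$, uniformly in $b$. Hence $g_j=\Phi_b(1)p_j+e_j$, where the
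$e_j$ are the coefficients of $\Psi(z)\cdot(1-z)E(z)$. They satisfy
$\sum_j|e_j|=O(1)$ and $e_N=O(1/N)$. The sum in \eqref{eqn:tv} is thus
$O(2^{-b/2}+1/b+1/N)$, which proves (a).

\smallskip
(b) The probability in question is $k\,\EE K_k/N$. The sum of
$m_kQ(\lambda)$ over the partitions of $N$ is $M_k/(2^k-1)$ times the
coefficient of $z^{N-k}$ in
$$\frac{\Phi(z)}{1-z}\Bigl(1+\frac{z^k}{2^k-1}\Bigr)^{-1}.$$
For $k>N/2$ this coefficient is $q_{N-k}$. For $k\le N/2$ it is
$1-2^{-k}+O((3/4)^{N/2})$, by Cauchy's estimate, since the last factor
only cancels a factor of $\phi_k$. In both cases the sum is
$(1+O(1/N))M_k2^{-k}q_{N-k}$. This is at least a constant times $1/N$,
so \eqref{eqn:transfer} gives
\begin{equation}\label{eqn:mean}
\EE K_k=\bigl(1+O(nN^{-1/100})\bigr)M_k2^{-k}q_{N-k}.
\end{equation}
Part (b) follows.

\smallskip
(c) Summing \eqref{eqn:mean} over $k$ gives the formula for $\EE K$. The
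number of cycles of length at most $n$ has mean
$O(\log n)=o(\sqrt{\ln N})$, both for $\pi_f$ and for a uniform
permutation. By (a) with $b=n$, the variable $(K-\ln N)/\sqrt{\ln N}$
therefore has the same limit law in the two models. For uniform
permutations that law is standard normal, by Goncharov's theorem (see
\cite[Chapter 1]{ABT}).
\end{proof}

\end{document}
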